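\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hodd}{H^{\mathrm{odd}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spin}{Spin}
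\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Fixed loci of finite symplectic groups on Kummer $n$ type manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fixed locus of an arbitrary finite group $G$ of symplectic automorphisms of a hyperk\"ahler manifold $X$ of Kummer $n$ type. According as $H^3(X,\QQ)^G$ has dimension $0$, $4$ or $8$, its components are deformations of Hilbert schemes of $K3$ surfaces, of Kummer type bundles over abelian surfaces, or of generalized Kummer manifolds. They are counted by a theta series, which we evaluate for every automorphism of prime order. For each even $n$ this includes involutions that act nontrivially on $H^2$ and fix two-dimensional tori.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of automorphisms of a hyperk\"ahler manifold $X$ which fix the holomorphic two-form. The fixed locus $X^G$ is a disjoint union of holomorphic symplectic manifolds, and one asks which manifolds occur and how many there are. We answer these questions when $X$ is of Kummer $n$ type, that is, a deformation of the generalized Kummer $2n$-fold $K_n(A)$ of an abelian surface $A$. Throughout, $n\ge2$ and $d=n+1$.

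Kamenova, Mongardi and Oblomkov \cite{KMO1} described the fixed loci of symplectic involutions on manifolds of $K3^{[n]}$ type and of Kummer $n$ type. As corrected in their erratum, the Kummer part covers certain involutions induced by a sign change on $A$. Translations were treated by Oguiso \cite{Og}. The remaining compositions of a sign change with a translation were treated in dimension six by Floccari \cite{Fl}, and the erratum asks for their fixed loci in general. The sequel \cite{KMO2} handles groups that come from $A$ and contain neither translations nor involutions of this last kind. All components are then of $K3^{[k]}$ type. Related results for moduli spaces of sheaves are in \cite{BO1,FH}.

We remove all hypotheses on $G$. By convention, manifolds of Kummer $0$ type and of $K3^{[0]}$ type are points, and those of Kummer $1$ type are $K3$ surfaces.

\begin{thm}\label{main}
Let $X$ be a manifold of Kummer $n$ type, let $G$ be a finite group of symplectic automorphisms of $X$, and put $b=\dim H^3(X,\QQ)^G$. Then $b\in\{0,4,8\}$, and a connected component $F$ of $X^G$ of dimension $2k$ is as follows.

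(i) If $b=0$, then $F$ is of $K3^{[k]}$ type.

(ii) If $b=4$, then $F$ is a point or a deformation of $(K\times B)/H$. Here $K$ is of Kummer $k-1$ type, $B$ is an abelian surface, and $H\subset(\ZZ/k)^4$ acts symplectically on $K$ and freely by translations on $B$.

(iii) If $b=8$, then $F$ is of Kummer $k$ type, $d=|G|(k+1)$, and $X^G$ has $|G|^3$ components.

The number $N_k$ of components of dimension $2k$ is the coefficient \eqref{count} of a weighted theta series.
\end{thm}

In general $(X,G)$ does not deform to an action induced by automorphisms of an abelian surface. Our substitute for the deformation theorem \cite[Theorem 1.2]{KMO1} uses autoequivalences and needs no assumption on the action.

\begin{thm}\label{intro_mod}
Every pair $(X,G)$ as above deforms to a pair in which $X$ is the Albanese fibre of a fine moduli space of stable objects on an abelian surface $A$, and $G$ acts through $D^b(A)$, linearizing the universal family on $X\times A$.
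\end{thm}

Following Beckmann and Oberdieck \cite{BO1}, we then read off $X^G$ from moduli spaces in the equivariant category. Their method identifies this category once a two-dimensional moduli space in it is given. We produce such a surface along a chain of subgroups of $G$, and show that $b$ decides whether it is a $K3$ surface or an abelian surface.

For a general group, the lattice in \eqref{count} is defined through the equivariant category. For groups of prime order we compute it. Write $\sigma_1(m)$ for the sum of the divisors of $m$, and
\[c_p(q)=\prod_{m\ge1}\frac{(1-q^{pm})^p}{1-q^m}\]
for the generating series of $p$-core partitions.

\begin{thm}\label{prime}
In Theorem \ref{main}, let $G$ have prime order $p$.

(i) If $b=0$, then $p=2,3$ or $5$. Put $f=16,9,5$ respectively, and $\zeta=e^{2\pi i/p}$. There is $\varepsilon\in\{f-1,-1\}$ such that, for all $k$, $N_k$ is the coefficient of $q^{d-pk}$ in
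\[\frac1f\Big(c_p(q)^f+\varepsilon\prod_{j=0}^{p-1}c_p(\zeta^jq)^{f/p}\Big).\]
The second term contributes only when $p\mid d$.

(ii) If $b=4$, then $p=2$ or $3$, $p\nmid d$, and
\[N_0=d\,\sigma_1(d),\qquad N_k=\sigma_1(d-pk)\quad(0<k<d/p).\]
There are no other components. This case occurs for all such $p$ and $d$.

(iii) If $b=8$, then $p\mid d$ and $X^G$ consists of $p^3$ manifolds of Kummer $\frac dp-1$ type.
\end{thm}

For $p=2$ this covers all symplectic involutions, and (i) answers the question in the erratum to \cite{KMO1}. The involutions in (ii) act nontrivially on $H^2(X)$, with coinvariant lattice $D_4(-1)$. So the assertion in \cite[Section 3]{KMO1} and \cite[Theorem 7.5]{KM} that symplectic involutions act trivially on $H^2$ fails for every even $n$.

\section{Preliminaries}

Let $X$ be of Kummer $n$ type. There is a canonical embedding $H^2(X,\ZZ)=v^\perp\subset\Lambda\cong U^4$, where $v$ is a primitive Hodge class with $v^2=2d$ \cite{Wi}. The monodromy operators on $H^2$ are the orientation preserving isometries that extend to isometries of $\Lambda$ of determinant $1$ \cite{Mar,Mon1}. The automorphisms acting trivially on $H^2$ form a group $\Aut_0(X)\cong(\ZZ/d)^4\rtimes\ZZ/2$, which deforms with $X$ \cite{BNS,HT}. The space $H^3(X,\QQ)$ has dimension $8$, and $(\ZZ/d)^4$ acts trivially on it \cite[Section 10]{Mar}.

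The coinvariant lattice of a group of isometries is the orthogonal complement of its invariant lattice. We say that $v$ \emph{splits} in a lattice if $v=v_1+v_2$ there, with $v_i^2\ge0$ and $(v_i,v)>0$.

\begin{prop}[\cite{Y2,Mon2}]\label{walls}
The class $v$ does not split in the lattice of Hodge classes of $\Lambda$ orthogonal to a given K\"ahler class.
\end{prop}

\begin{defn}
A \emph{model} is a pair $(\cC,\tau)$, where $\cC\cong D^b(S)$ for a $K3$ or abelian surface $S$ with transcendental lattice of rank two, and $\tau$ lies in Bridgeland's component $\Stab^\dagger(S)$ \cite{Br}. We write $\Aut_s(\cC,\tau)$ for the group of autoequivalences that fix $\tau$ and act trivially on $H^{2,0}(S)$. An \emph{action} on the model is a categorical action of a finite subgroup of $\Aut_s(\cC,\tau)$.
\end{defn}

All categories carry their dg enhancements. We write $\Lambda(\cC)$ and $\Hodd(\cC)$ for the even and the odd integral cohomology of $S$. Both are even unimodular lattices for the Mukai pairing. Let $N(\cC)\subset\Lambda(\cC)$ be the lattice of Hodge classes. The real and imaginary parts of the two-form and of the central charge $Z$ span a positive four-space $\Pi\subset\Lambda(\cC)_\RR$, which $\Aut_s(\cC,\tau)$ fixes pointwise.

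Let $S=A$ be abelian. The group $\bA=A\times\hat A$ acts on $\cC$, and $H^*(A,\ZZ)$ is the spinor module of $V=H_1(\bA,\ZZ)$. Let $\AJ$ be the Abel--Jacobi map from numerically trivial classes in $K_0(A)$ to $J=\Hodd(\cC)_\RR/\Hodd(\cC)$. If $E$ has Mukai vector $u$, then
\[m_u:\bA\to J,\qquad t\mapsto\AJ(tE-E)\]
is given on first homology by Clifford multiplication $V\to\Hodd(\cC)$ with $u$. For $u^2\neq0$ it is an isogeny of degree $(u^2/2)^4$. The following description appears in the physics literature in work of Volpato \cite{Vo}.

\begin{prop}\label{spin}
For an abelian model there is an exact sequence
\[1\to\bA\to\Aut_s(\cC,\tau)\to SU(2)\times SU(2),\qquad g\mapsto(g_1,g_2).\]
The element $g$ acts on $\Pi^\perp\cong\HH$ by $x\mapsto g_1xg_2^{-1}$. It acts on both $V_\RR$ and $\Hodd(\cC)_\RR$ as $(g_1,g_2)$ acts on $\HH\oplus\HH$, where the two summands are definite of opposite signs. Every isometry of $\Lambda(\cC)$ of determinant $1$ that fixes $\Pi$ pointwise comes from $\Aut_s(\cC,\tau)$.
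\end{prop}

\begin{proof}
The action on cohomology maps $\Aut(\cC)$ onto the group of Hodge elements of $\Spin(V)$, with kernel generated by $\bA$ and the even shifts \cite{Or,GLO}. By triality, $\Spin(V)$ is also the spin group of $\Lambda(\cC)$, with half-spin modules $V$ and $\Hodd(\cC)$, and it maps onto $SO^+(\Lambda(\cC))$ \cite[Section 4]{Mar}. The pointwise stabilizer of $\Pi$ is $\Spin(\Pi^\perp)=SU(2)\times SU(2)$, and it preserves the Hodge structure. Finally, $\tau$ is determined by $Z$ up to even shifts \cite[Section 15]{Br}.
\end{proof}

We call $g$ a \emph{translation}, \emph{one-sided} or \emph{two-sided} if none, one or both of $g_1,g_2$ are nontrivial. An \emph{inversion} is an element with $g_1=g_2=-1$. Every inversion is conjugate to $(-1_A)^*$.

On any model, each nonzero $u\in N(\cC)$ with $u^2\ge0$ is the class of a semistable object. We call $\tau$ \emph{$u$-generic} if all semistable objects of class $u$ are stable, and we write $M(u)$ for their moduli space.

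\begin{thm}[\cite{BM,Y1,Y2}, {\cite[Section 10]{Mar}}]\label{moduli}
Let $u$ be primitive and let $\tau$ be $u$-generic.

(i) On a $K3$ model, $M(u)\ne\emptyset$ if and only if $u^2=2k-2\ge-2$. It is then of $K3^{[k]}$ type.

(ii) On an abelian model, $M(u)\neq\emptyset$ if and only if $u^2=2k\ge0$. If $k=0$, it is an abelian surface. If $k>0$, its Albanese map is $E\mapsto\AJ(E-E_0)\in J$, with fibre $K(u)$ of Kummer $k-1$ type. Moreover $M(u)=(K(u)\times\bA)/\ker m_u$, with $\ker m_u\cong(\ZZ/k)^4$.

(iii) If $k\ge3$ in (ii), the canonical embedding of $H^2(K(u),\ZZ)$ is $u^\perp\subset\Lambda(\cC)$. The group of translations and inversions preserving $K(u)$ maps isomorphically onto $\Aut_0(K(u))$.
\end{thm}

We recall some facts on equivariant categories from \cite{BO1,BO2,El}. The obstruction for a finite subgroup $G\subset\Aut_s(\cC,\tau)$ to act lies in $H^3(G,\CC^*)$, and it vanishes if $G$ fixes a simple object. The actions then form a torsor under $H^2(G,\CC^*)$, so they are unique for cyclic groups.

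Given an action, the equivariant category $\cC^G$ is indecomposable and has Serre functor $[2]$. The group $\hat G=\operatorname{Hom}(G,\CC^*)$ acts on it. We have $\cC^G=(\cC^N)^{G/N}$ for $N$ normal, and $(\cC^G)^{\hat G}\cong\cC$ for $G$ abelian. The forgetful functor $\Res$ has a two-sided adjoint $\Ind$, with
\[\Res\Ind=\bigoplus_{g\in G}g,\qquad\text{and}\qquad \Ind\Res=\bigoplus_{\chi\in\hat G}\chi\quad\text{if $G$ is abelian.}\]
There is an induced stability condition $\tau^G$, for which $E$ is semistable if and only if $\Res E$ is. If $\Res E$ is stable, so is $E$. The semistable objects over a given class $u$ form a stack of finite type with a proper good moduli space. If $\tau$ is $u$-generic, then by \cite[Theorem 1.2]{BO1}
\begin{equation}\label{torsor}
\bigsqcup_{\Res u'=u}M(u')\longrightarrow M(u)^G
\end{equation}
is a $\hat G$-torsor over a union of components, and it is onto when $G$ is cyclic.

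Suppose that $(\cC^N,\tau^N)$ is a model. Then $\Res$ and $\Ind$ induce adjoint maps on cohomology. Hence $\Ind$ embeds $H^*(\cC)^N$ in $H^*(\cC^N)$, multiplies the pairing by $|N|$, and maps $\Pi$ onto the four-space of $\cC^N$. The group $G/N$ acts on this model. It does so faithfully, because the functors $\Res\circ g\circ\Ind=\bigoplus_{h\in gN}h$ distinguish the cosets.

\begin{thm}[\cite{GHV,Huy,HL}]\label{leech}
Let a finite group of isometries of $U^4\oplus E_8(-1)^2$ have a negative definite coinvariant lattice $\Omega$ without roots. Then $\Omega(-1)$, with its action, is a coinvariant lattice in the Leech lattice. This applies to $\Aut_s(\cC,\tau)$ for a $K3$ model, a group which acts faithfully on $\Lambda(\cC)$.

For an involution, $\Omega(-1)$ is $E_8(2)$, $D_{12}^+(2)$, or the Barnes--Wall lattice of rank $16$ and determinant $2^8$. The Leech lattice has a single conjugacy class of isometries of order $5$ with coinvariant rank $20$.
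\end{thm}

\section{Fixed loci of symplectic automorphisms}

For non-solvable groups we need the following condition on an action.
\begin{itemize}
\item[$(*)$] Either $G$ is solvable, or $N(\cC)^G\otimes\QQ_\ell$ is isotropic for the primes $\ell$ dividing $|G|$ and represents an $\ell$-adic unit for all other primes $\ell$.
\end{itemize}
Here is the precise form of Theorem \ref{intro_mod}.

\begin{thm}\label{modular}
After a small deformation of $(X,G)$, we have $X=K(v)$ for an abelian model $(\cC,\tau)$ with $\tau$ $v$-generic, and $G$ acts through an action on the model which satisfies $(*)$. There are a class $y\in N(\cC)^G$ with $(y,v)=1$ and a $G$-linearized universal family on $X\times A$. The representations $H^3(X,\QQ)$ and $\Hodd(\cC)_\QQ$ of $G$ are isomorphic.
\end{thm}

\begin{proof}
Let $\omega$ be an invariant K\"ahler class. Each $g\in G$ extends to an element of $SO(\Lambda)$ with $gv=\pm v$, whose coinvariant lattice consists of Hodge classes orthogonal to $\omega$. Proposition \ref{walls} and Lemma \ref{minus} show that $gv=v$. Put $T=\Lambda^G$. Its orthogonal complement is negative definite, so Proposition \ref{walls} and Lemma \ref{roots} give $(v,T)=\ZZ$.

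Consider the classes $y\in T$ with $(y,v)=1$. If $G$ is not solvable, we also require that $\ell\mid y^2/2$ for each prime $\ell$ dividing $|G|$. This can be arranged. Indeed, the image of $G$ in $SO(4)$ is then non-solvable, so it has an element of order $5$, and $T\cong A_4$ by Lemma \ref{roots}. For every $\ell$, the zeros of $x^2/2$ span $A_4/\ell A_4$, so one of them pairs to $1$ with $v$. Now $\ZZ v+\ZZ y$ has determinant $2dy^2-1$. It is therefore isotropic over $\QQ_\ell$ when $\ell\mid y^2/2$. It also represents a unit at every odd prime. This will give $(*)$.

The admissible $y$ contain a coset of a subgroup of finite index in $T\cap v^\perp$. So we can choose $y$ whose projection to $v^\perp$ is almost proportional to $\omega$. There is then a rational positive plane in $T_\QQ$, orthogonal to $v$ and $y$, close to the period of $X$. By the local Torelli theorem, $(X,G)$ deforms to a pair with this period. The new $X$ is projective and $y$ is a Hodge class.

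The Hodge classes of $\Lambda$ now form a lattice of rank $6$ whose discriminant group has length at most $2$. It contains $U$ \cite[Corollary 1.13.5]{Nik}. Hence $X$ is birational to the Albanese fibre of a moduli space of sheaves on an abelian surface $A$ \cite[Section 2]{MW}. (The determinant condition in the Torelli theorem \cite[Theorem A]{DMMN} is met by $A$ or by its dual.) Fix an invariant ample class $h$. By \cite{Y2}, the chambers of stability conditions for $v$ give the ample cones of all hyperk\"ahler birational models. So $X\cong K(v)$ for a $v$-generic $\tau$ with $\operatorname{Im}(Z/Z(v))$ proportional to $(h,\cdot)$. The walls depend only on this imaginary part, so we may take the plane of $Z$ to be spanned by $v$ and $h$.

Now $G$ fixes $\Pi$ pointwise. By Proposition \ref{spin}, each $g\in G$ acts on $\Lambda$ like some element of $\Aut_s(\cC,\tau)$. After composing with a translation, this element preserves $X$. It then differs from $g$ by an element of $\Aut_0(X)$. By Theorem \ref{moduli}(iii), $G$ is thus a subgroup of $\Aut_s(\cC,\tau)$.

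Let $Y$ be an object of class $y$. Since $(y,v)=1$, there is a unique universal family $\cE$ on $X\times A$ for which the line bundle $\det R\mathrm{Hom}(Y,\cE)$ on $X$ is trivial. As $\operatorname{Pic}(X)\subset H^2(X,\ZZ)$, this condition depends only on $y$. So $\cE$ is invariant under the diagonal action of each $g$; choose isomorphisms expressing this. The isomorphisms $g\circ g'\cong gg'$ of functors are unique up to scalars. Since $\cE$ is simple, there is exactly one choice of scalars compatible with the chosen isomorphisms. It is associative, because this can be tested on $\cE$. We obtain an action on $\cC$ for which $\cE$ is linearized.

The ring $H^*(M(v),\QQ)$ is generated by the K\"unneth components of the Chern character of a universal family \cite{Mar02,MZ}. Restriction $H^3(M(v),\QQ)\to H^3(X,\QQ)$ is onto, since $\ker m_v$ acts trivially on the target. As $H^1(X)=0$, the equivariant map $\Hodd(\cC)_\QQ\to H^3(X,\QQ)$ given by $\operatorname{ch}(\cE)$ is onto. Both sides have dimension $8$.
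\end{proof}

Fixed loci form a smooth proper family under deformations of the pair. We may therefore assume that $(X,G)$ is as in Theorem \ref{modular}. Proposition \ref{spin} gives $b\in\{0,4,8\}$.

Suppose that $X^G\ne\emptyset$. Linearize one of its points to get an object $E_0$ of $\cC^G$, of class $v_0'$. By Theorem \ref{category}, $(\cC^G,\tau^G)$ is a $K3$ model if $b=0$ and an abelian model otherwise. Put $\Lambda'=\Lambda(\cC^G)$. The kernel $\Omega'$ of $\Res:\Lambda'\to\Lambda$ is orthogonal to $\Ind\Pi$, so it is negative definite and consists of Hodge classes.

Let $J_0$ be the identity component of $J^G$. It has dimension $b/2$. The map $\AJ\circ\Res$ sends numerically trivial classes of $\cC^G$ into $J_0$. So it defines a homomorphism to a finite group, and we put
\[L=\ker\big(\AJ\circ\Res:\Omega'\to J^G/J_0\big).\]
For $\Res v'=v$, let $e(v')$ be the index of the image of $H_1(M(v'),\ZZ)$ in $H_1(J_0,\ZZ)=\Hodd(\cC)^G$. Thus $e(v')=1$ if $b=0$. If $v'^2>0$, then $e(v')$ is the index of $\Res\Hodd(\cC^G)$ in $\Hodd(\cC)^G$, which does not depend on $v'$.

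\begin{thm}\label{counting}
The components of $X^G$ are as stated in Theorem \ref{main}, and
\begin{equation}\label{count}
N_k=\frac1{|\hat G|}\sum_{\substack{v'\in v_0'+L\\ v'^2=2k-2+b/2}}e(v').
\end{equation}
\end{thm}

\begin{proof}
A class $v'$ with $\Res v'=v$ is primitive, and $\tau^G$ is $v'$-generic. Let $X(v')$ be the fibre over $0$ of the map
\[M(v')\to J^G,\qquad E\mapsto\AJ(\Res E-\Res E_0).\]
It is the preimage of $X$. The linearized universal family gives a section of \eqref{torsor} over $X^G$. Hence
\[X^G\times\hat G\cong\bigsqcup_{\Res v'=v}X(v').\]
The identity component of $\bA^G$ preserves each component of $M(v)^G$ and maps onto $J_0$. So a nonempty $M(v')$ maps onto a component of $J^G$. This component is $J_0$ exactly when $v'\in v_0'+L$. Let $v'$ be such a class.

If $b=0$, then $X(v')=M(v')$ and Theorem \ref{moduli}(i) applies.

Let $b>0$. The map $M(v')\to J_0$ factors through the Albanese map, which has connected fibres. So $X(v')$ has $e(v')$ components, each of dimension $v'^2+2-b/2$. If $v'^2=0$, they are points. Otherwise $M(v')=(K(v')\times\bA')/\ker m_{v'}$, where $\bA'$ is the group of translations of $\cC^G$. The map to $J_0$ comes from a homomorphism $\bA'\to J_0$; let $B$ be the identity component of its kernel. Each component of $X(v')$ is then isomorphic to
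\[(K(v')\times B)/(B\cap\ker m_{v'}),\qquad \dim B=4-b/2 .\]
This proves \eqref{count} and the description of the components.

If $b=8$, then $G\subset\bA$ is abelian and $\Res$ multiplies the pairings by $|G|$. Therefore $L=0$, $v_0'^2=2d/|G|$ and $e(v_0')=|G|^4$. This gives the rest of Theorem \ref{main}(iii).
\end{proof}

\begin{ex}\label{exotic}
Let $(p,T)=(2,D_4)$ or $(3,A_2^2)$. For $p\nmid m$, the lattice $T$ has $24\sigma_1(m)$, respectively $12\sigma_1(m)$, vectors of square $2m$ \cite{CS}. By M\"obius inversion some of them are primitive. Given $d\ge3$ prime to $p$, take a primitive $v\in T$ of square $2d$. Then $(v,T)=\ZZ$.

Glue $T\oplus T(-1)$ to $U^4$. A rational plane in $T\cap v^\perp$ is the period of an abelian surface with this Mukai lattice. Choose $\tau$ with $\Pi=T_\RR$. A Hodge class whose central charge lies in $\RR Z(v)$ belongs to $\QQ v+T(-1)_\QQ$, and hence to $\ZZ v\oplus T(-1)$. So $\tau$ is $v$-generic.

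Let $\gamma$ be the identity on $T$, and let it be $-1$, respectively a Coxeter element, on $T(-1)$. It extends to $U^4$. By Proposition \ref{spin} it lifts to a one-sided element that preserves $K(v)$ and has order $p$ modulo $\bA$. Together with $\ker m_v$, this element generates a group of order $pd^4$. An element of order $p$ in that group is a symplectic automorphism of $K(v)$ with $b=4$ and coinvariant lattice $T(-1)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $g$ and $\chi$ generate $G$ and $\hat G$. The holomorphic Lefschetz formula gives $X^G\neq\emptyset$, so (iii) follows from Theorem \ref{main}. Put $T=\Lambda^g$ and $T'=\Lambda'^\chi$. Since $\Ind\Res=\sum\chi^j$, the lattice $\Omega'$ is the coinvariant lattice of $\chi$, and
\begin{equation}\label{dual}
T'^\vee(p)\cong\Res\Lambda'\subset T.
\end{equation}
The same relation holds in odd cohomology. A class over $v$ has the form $v'=\frac1p\Ind v+a$ with $a\in\Omega'^\vee$. Writing $|a|^2=-a^2$, we have $v'^2=2d/p-|a|^2$.

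\smallskip
\emph{The case $b=4$.} Here $g$ is one-sided. Its trace is rational, so $p=2$ or $3$. Lemma \ref{roots} gives $p\nmid d$, and Example \ref{exotic} gives existence.

The odd invariants of $\chi$ have rank $4$, so $\chi$ is also one-sided. In either parity, the invariant lattices of $g$ and $\chi$ are even, definite, $p$-elementary and of rank $4$. Their determinants are therefore at least $p^2$. By \eqref{dual} they all equal $p^2$, and $\Res$ maps onto the invariants of $g$. In particular $e(v')=1$ when $v'^2>0$. By Lemma \ref{roots}, $\Omega'(-1)$ is $D_4$ or $A_2^2$.

Let $v'^2=0$. Then $\bA'$ acts transitively on $M(v')$, and $H_1(M(v'),\ZZ)$ is the primitive isotropic lattice $W\subset\Hodd(\cC^G)$ of Lemma \ref{covol}. For the Euclidean norm of that lemma, $W$ has covolume $|v'|^2=4d/p$. Projection to the invariants of $\chi$ halves the squared norm on $W$, and $\Res$ then multiplies it by $p$. So $\Res W$ has covolume $(p/2)^2\cdot4d/p=pd$. Since $\Hodd(\cC)^g$ has covolume $p$, we get $e(v')=d$.

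Put $m=d-pk$. The classes over $v$ of square $2k$ correspond to the vectors with $|a|^2=2m/p$ in one coset of $\Omega'$ in $\Omega'^\vee$. Now $\Omega'^\vee(-p)$ is again $D_4$ or $A_2^2$. Its $24\sigma_1(m)$ or $12\sigma_1(m)$ vectors of square $2m$ lie in three, respectively four, cosets, which $O(\Omega')$ permutes transitively. So there are $8\sigma_1(m)$, respectively $3\sigma_1(m)$, such classes.

Since $a\ne0$, the group $\hat G$ permutes these classes freely, and the orbits correspond to the components of $M(v)^g$ of dimension $2k+2$. The degree of $m_v$ is prime to $p$, so $\bA^g$ acts transitively on $J^g$. The classes are therefore equidistributed over the components of $J^g$. If $S\subset\Hodd(\cC)$ is the coinvariant lattice of $g$, then $\pi_0(J^g)=S/(1-g)S^\vee$. This group has order $16/4=4$ for $p=2$ and $9/9=1$ for $p=3$. In both cases $p\,\sigma_1(m)$ of the classes lie in $v_0'+L$, and \eqref{count} gives (ii).

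\smallskip
\emph{The case $b=0$.} Here $g$ is two-sided. If $p$ is odd, then $g$ acts nontrivially on a lattice of rank at most $4$, so $p\le5$. We claim that there are an $\FF_p$-vector space $\Phi$ with $f$ elements and a vector $x_0\in\Phi$ such that $N_k$ counts the tuples $(\lambda_x)_{x\in\Phi}$ of $p$-cores with
\begin{equation}\label{cores}
\sum_x|\lambda_x|=d-pk,\qquad\sum_x|\lambda_x|\,x=x_0.
\end{equation}
The generating series of the tuples satisfying the second condition is
\[\frac1f\sum_{\psi}\psi(-x_0)\prod_xc_p(\psi(x)q),\]
where $\psi$ runs over the characters of $\Phi$. This is the series in (i), with $\varepsilon=f-1$ if $x_0=0$ and $\varepsilon=-1$ otherwise. It remains to prove the claim.

Let $p=2$ or $3$. The coinvariant lattice $\Omega\subset\Lambda$ is $0$ or $A_2(-1)$, and $\ZZ v\oplus\Omega$ is primitive because $(v,T)=\ZZ$. Its primitive embedding in $U^4$ is unique up to isometry \cite[Theorem 1.14.4]{Nik}. The complement contains $U$, so the embedding is even unique up to $SO^+(U^4)$. Thus a parallel transport identifies the action of $G$ on $H^2$ with the action on some $H^2(K_n(A_0))$ of a symplectic group automorphism of $A_0$ of order $p$.

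We now argue as in \cite[Theorem 1.2]{KMO1}. At a very general period in $(H^2)^G$, the K\"ahler cone is the positive cone, and the marked manifold is determined by its period. Two such periods are joined by a chain of generic twistor lines in $(H^2)^G$, along which $g$ deforms. Since $\Aut_0$ deforms as well, we may assume that $X=K_n(A_0)$ and that $g$ is induced by an affine automorphism of $A_0$.

Move the origin to a fixed point of $g$ and put $\Phi=A_0^g$. Then $X$ is the fibre of the sum map $A_0^{[d]}\to A_0$ over some $x_0\in\Phi$. By \cite{BG} and \cite[Section 3]{KMO2}, the components of $(A_0^{[d]})^g$ of dimension $2k$ correspond to the tuples of $p$-cores of total size $d-pk$. A general point of such a component consists of $k$ free orbits and a subscheme of length $|\lambda_x|$ at each $x\in\Phi$. Free orbits sum to zero, which proves the claim.

Let $p=5$. Then $T\cong A_4$ and $\Omega'$ has rank $20$. By Theorem \ref{leech} and Lemma \ref{five}, $\det T'=\det\Omega'=125$. So \eqref{dual} gives $\Res\Lambda'=T$. We first show that $L=(1-\chi)\Omega'^\vee$.

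Since $1-g$ is surjective on $\bA$, some inversion $\iota$ commutes with $g$. It acts on $\cC^G$ and commutes with $\chi$. It is trivial on $T'$, hence on $\Omega'^\vee/\Omega'$, and it is $-1$ on $J^g\cong\FF_5^2$. The map $a\mapsto\AJ\Res((1-\chi)a)$ from $\Omega'^\vee/\Omega'$ to $J^g$ is $\iota$-equivariant, so it vanishes. Thus $L$ contains $(1-\chi)\Omega'^\vee$, which has index $5^5/125=25$ in $\Omega'$.

For equality we check that $\Omega'\to J^g$ is onto. Take $u\in\ZZ v+\ZZ y$ with $5\nmid u^2$. It has a preimage in $\Lambda'$, which is a Hodge class. So $u$ is the class of an object $E$ in the image of $\Res$. For $t\in\bA^g$, the object $tE$ is also in this image, because $t$ commutes with $g$. The points $\AJ(tE-E)=m_u(t)$ exhaust $J^g$, as required.

Next, the projection $a_0$ of $v_0'$ does not lie in $\Omega'$. Otherwise $v=\Res x$ with $x\in T'$, and $(v,\Res z)=5(x,z)$ for all $z\in\Lambda'$, contradicting $(v,T)=\ZZ$. By \eqref{count},
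\[N_k=\tfrac15\,\#\{a\in a_0+(1-\chi)\Omega'^\vee:\ \tfrac52|a|^2-5=d-5k\}.\]
Lemma \ref{five} now gives \eqref{cores} with $\Phi=\FF_5$. The residue $r$ in that lemma is $d$, because $v_0'^2$ is even.
\end{proof}

\begin{ex}
On a fourfold, a symplectic involution fixes either a $K3$ surface and $36$ points, or a torus and $12$ points. A symplectic automorphism of order $5$ fixes $13$ points. On an eightfold, an involution with $b=4$ fixes $30$ points, four tori and one fourfold.

For $d$ even and $t\in A[d]$, the involution of $K_n(A)$ induced by $x\mapsto t-x$ has $x_0=\frac d2t$. So its series is
\[1+q+36q^3+140q^4+\cdots\quad\text{or}\quad q+8q^2+36q^3+128q^4+\cdots,\]
according as $t$ does or does not lie in $2A[d]$.
\end{ex}

\appendix
\section{Lattice computations}

\begin{lem}\label{minus}
Let $g\in SO(U^4)$ have finite order and fix a positive three-space pointwise. If $v$ is primitive, $v^2\ge6$ and $gv=-v$, then $v$ splits in the coinvariant lattice of $g$.
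\end{lem}

\begin{proof}
Passing to an odd power, assume that the order of $g$ is a power of $2$. On the negative four-space orthogonal to $v$ and to the three-space, $g$ has determinant $-1$. Its eigenvalues there are $1,-1,\lambda,\bar\lambda$, and $\lambda^4=1$ by rationality. If $\lambda=\pm i$, the coinvariant lattice of $g^2$ is $2$-elementary of rank $2$. It is thus $A_1(-1)^2$, and we compose $g$ with the reflection in one of its roots. In all cases we obtain an involution. Its coinvariant lattice contains $v$, lies in that of $g$, and is hyperbolic and $2$-elementary of rank $2$, $3$ or $4$. By \cite[Theorem 3.6.2]{Nik} it is one of
\[U(2),\qquad U\oplus A_1(-1)^j\quad(0\le j\le2),\qquad \langle2\rangle\oplus A_1(-1)^j\quad(1\le j\le3).\]
It suffices to find an isotropic $e$ with $(e,v)>0$ and $(v-e)^2\ge0$.

In $U(2)$, take a standard basis vector, up to sign.

In the second case write $v=\beta e+\alpha e'+z$, where $e,e'$ is the standard basis of $U$. Move $v$ by an isometry so that $\alpha>0$ is minimal. Then $\beta\ge\alpha$, and Eichler transvections give $|z_i|\le\alpha/2$. Hence $(v-e)^2/2\ge\alpha(\alpha-1)-2\lfloor\alpha/2\rfloor^2\ge0$.

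In the third case write $v=(x_0,\dots,x_j)$, with $x_0>0$ minimal in the orbit and $x_1\ge\dots\ge x_j\ge0$. Then $x_0\ge x_1+\dots+x_j$; for $j\ge2$ this follows by reflecting in $(1,\dots,1)$. Also $x_1\ge1$, since $v$ is primitive and $v^2>2$. So $e=(1,1,0,\dots)$ works.
\end{proof}

The embedding into $E_8$ in the next proof follows \cite{Vo,MTW}.

\begin{lem}\label{roots}
Let a finite group of isometries of $U^4$ have invariant lattice $T$ and negative definite coinvariant lattice $\Omega$. Let $v\in T$ be primitive with $v^2>0$.

(i) $\Omega(-1)$ is a root lattice.

(ii) If $(v,T)\ne\ZZ$, then $v$ splits in the saturation of $\ZZ v\oplus\Omega$.

(iii) Suppose that $(v,T)=\ZZ$, $\rk\Omega=4$ and the group has prime order $p$. Then $(p,T)$ is $(2,D_4)$, $(3,A_2^2)$ or $(5,A_4)$. In the first two cases $p\nmid v^2/2$.
\end{lem}

\begin{proof}
(i) The lattice $\Omega(-1)$ embeds primitively in $E_8$ \cite[Theorem 1.12.2]{Nik}. In rank at most $3$ the conditions are automatic. In rank $4$ one needs an even lattice of signature $(4,0)$ with the discriminant form of $\Omega$. It exists because the conditions of \cite[Theorem 1.10.1]{Nik} are the same for signatures $(4,0)$ and $(0,4)$. The group acts trivially on $\Omega^\vee/\Omega$, so it extends to $E_8$ by the identity on the complement. The pointwise stabilizer of the complement in $W(E_8)$ is a parabolic subgroup. Its roots span a primitive sublattice of finite index in $\Omega(-1)$, hence all of it.

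(ii) In a root lattice of rank at most $4$, every discriminant class has a representative of square at most $2$. If $v/\ell\in T^\vee$ for a prime $\ell$, there is therefore $v_1=v/\ell+a\in U^4$ with $a\in\Omega^\vee$ and $a^2\ge-2$. The squares of $v_1$ and $v-v_1$ are even and greater than $-2$.

(iii) The $p$-elementary root lattices of rank $4$ are $A_1^4$, $D_4$, $A_2^2$ and $A_4$. Each is alone in its genus, so $T\cong\Omega(-1)$. The condition $(v,T)=\ZZ$ excludes $A_1^4$. For $D_4$ and $A_2^2$, the form $x^2/2$ is anisotropic on $T/pT^\vee\cong\FF_p^2$, and $v\notin pT^\vee$.
\end{proof}

On an abelian model, reverse the sign of the pairing on $\Pi^\perp$ and on the negative summand of $\Hodd(\cC)_\RR$. This defines Euclidean norms $|\cdot|$.

\begin{lem}\label{covol}
If $w\in\Lambda(\cC)$ is primitive and isotropic, then $W=m_w(V)$ is a primitive isotropic sublattice of $\Hodd(\cC)$ of rank $4$ and covolume $|w|^2$.
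\end{lem}

\begin{proof}
The statement makes sense for any positive four-space $\Pi$. Applying $\Spin(V)$, assume that $w$ is the class of a point. Then $W=H^3(A,\ZZ)$. For one choice of $\Pi$, the monomials in a basis of $H^1(A,\ZZ)$ are orthonormal, and both numbers equal $1$. The connected stabilizer of $\RR w$ in $\Spin(V_\RR)$ acts transitively on the choices of $\Pi$. Its unipotent radical fixes $w$ and $W$ pointwise. An element $h\in GL^+(H^1)$ of its Levi factor acts on $H^j$ by $(\det h)^{-1/2}\wedge^jh$. It multiplies both numbers by $\det h$.
\end{proof}

The next proof uses the holy construction of the Leech lattice from $A_4^6$ \cite{CS}, restricted to five of the six summands.

\begin{lem}\label{five}
Let $\Omega$ be the coinvariant lattice of an isometry $\chi$ of order $5$ of the Leech lattice, with $\rk\Omega=20$. Then $\det\Omega=125$. For $a_0\in\Omega^\vee\setminus\Omega$ there are $r,x_0\in\FF_5$ such that
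\[\frac15\sum_{a\in a_0+(1-\chi)\Omega^\vee}q^{\frac52|a|^2-5}=\sum q^{\sum_x|\lambda_x|}.\]
The right hand sum runs over the tuples $(\lambda_x)_{x\in\FF_5}$ of $5$-cores with $\sum|\lambda_x|=r$ and $\sum|\lambda_x|x=x_0$ in $\FF_5$.
\end{lem}

\begin{proof}
Let $R=\ZZ[\zeta]$, with $\zeta=e^{2\pi i/5}$, and put $\varpi=1-\zeta$. For the form $\frac15\operatorname{Tr}(z\bar z)$ we have $R=A_4^\vee$ and $\varpi R=A_4$, and $5\varpi^{-1}$ is a Weyl vector. By \cite{GKS}, the $5$-cores correspond to the vectors $z=\varpi^{-1}+\varpi t$ with $t\in R$. The size of the core is $\frac52|z|^2-1$, which is congruent to $-\operatorname{Tr}(\zeta t)\equiv t$ modulo $\varpi$.

Index the coordinates of $R^5$ by $\FF_5$. Let $P_j\subset R^5$ consist of the vectors whose reduction modulo $\varpi$ is a polynomial function of degree at most $j$. Then $P_2^\vee=P_1$. With $\one=(1,\dots,1)$, put
\[D=\ZZ\varpi^{-1}\one+P_2,\qquad\text{so that}\qquad D^\vee=\{z\in P_1:(z,\varpi^{-1}\one)\in\ZZ\}.\]
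The lattice $P_1$ is even of determinant $5$, and its roots are those of $A_4^5$. These have heights prime to $5$. So $D^\vee$ has no roots, and its determinant is $125$. Also $\varpi D=\ZZ\one+\varpi P_2$ lies in $D^\vee$, because the values of a polynomial of degree at most $2$ on $\FF_5$ sum to zero. Thus $\zeta$ acts trivially on $D/D^\vee\cong\FF_5^3$. By \cite[Corollary 1.12.3]{Nik}, $D^\vee(-1)$ embeds primitively in $U^4\oplus E_8(-1)^2$, and $\zeta$ extends by the identity. Theorem \ref{leech} then identifies $(\Omega^\vee,\chi)$ with $(D,\zeta)$.

The $R$-module $\varpi D$ is generated by the vectors $\sqrt5\,e_x$ and $(\zeta^{Q(x)})_x$, where $\deg Q\le2$. By the evaluation of Gauss sums, these generators are permuted up to units by the unitary matrices $\operatorname{diag}(\zeta^{Q(x)})$ and $\frac1{\sqrt5}(\zeta^{xx'})$. These matrices move each generator to a unit multiple of some $\sqrt5\,e_x$. As $a_0\notin D^\vee$, we may therefore assume that $a_0$ pairs non-integrally with some $\varpi Re_x$, that is, $a_0\notin R^5$. After a Galois conjugation, $a_0\in\varpi^{-1}\one+P_2$. After applying a diagonal matrix, $a_0\in\varpi^{-1}\one+\varpi R^5$.

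The coset $a_0+\varpi D$ is a union of five cosets of $\varpi P_2$, which $\zeta$ permutes cyclically. The coset $a_0+\varpi P_2$ consists of the vectors $\varpi^{-1}\one+\varpi t$ for which $\sum t_x$ and $\sum xt_x$ have prescribed values modulo $\varpi$. This is the assertion.
\end{proof}

\section{Equivariant categories}

The first lemma is a variant of \cite[Theorem 1.1]{BO1}, and its proof follows \cite{BKR,BO1}.

\begin{lem}\label{isotropic}
Let $G$ act on a model $(\cC,\tau)$. If $N(\cC)^G$ contains a nonzero isotropic vector, then $(\cC^G,\tau^G)$ is a model. This holds if $\rk\Lambda(\cC)^G\ge7$, and in particular for involutions of $K3$ models.
\end{lem}

\begin{proof}
The last sentence follows from Meyer's theorem and Theorem \ref{leech}. Let $w\in N(\cC)^G$ be primitive and isotropic. Since $\tau^G$ depends continuously on $\tau$, we may deform $\tau$ among the $G$-fixed stability conditions. So assume that each class with central charge in $\RR Z(w)$ has its invariant part in $\QQ w$. A stable factor of a semistable object of class $w$ is then spherical or of class $w$.

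There is a stable object of class $w$. On an abelian surface this is clear, as there are no spherical objects. On a $K3$ surface, take a generic stability condition near $\tau$. Its moduli space for $w$ is a surface, on which $\tau$ defines a divisor class of positive square that vanishes on curves of S-equivalent objects \cite{BM}. So there are uncountably many S-equivalence classes, while there are only countably many stable spherical objects.

Take a general stable object $E$ of class $w$. Its stabilizer $H$ acts trivially on the tangent space $\Ext^1(E,E)$. An indecomposable summand $F$ of $\Ind E$ has $\Res F=\bigoplus_{g\in G/H}gE\otimes\rho$, with $\rho$ an irreducible projective representation of $H$. So $F$ is stable, and $\Ext^1(F,F)=(\Ext^1(E,E)\otimes\operatorname{End}\rho)^H$ has dimension $2$. The class $w'$ of $F$ is therefore isotropic.

Semistable objects of class $w'$ have only finitely many classes of subobjects of the same phase. Choose a linear form $\theta$, given by the Euler pairing with an object, that vanishes on $w'$ and on none of these classes outside $\QQ w'$. Consider $\theta$-stability, in the sense of King, among the semistable objects of this phase. Replace $w'$ by its smallest positive rational multiple that is the class of a $\theta$-semistable object. All $\theta$-semistable objects of class $w'$ are then $\theta$-stable. Their moduli space is obtained by geometric invariant theory over the good moduli space, using the determinant line bundle of $\theta$. It is therefore proper. By Mukai's trace argument it is smooth and symplectic of dimension $2$. A component $S'$ is thus a projective $K3$ or abelian surface.

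The twisted universal family gives a functor $D^b(S',\beta)\to\cC^G$. Objects at distinct points are orthogonal, by stability, Serre duality and $w'^2=0$. The Kodaira--Spencer maps are isomorphisms. So the functor is fully faithful. It is an equivalence because $\cC^G$ is indecomposable with Serre functor $[2]$ \cite{BKR}.

For every $G$-fixed $\tau$, the central charge of $\tau^G$ is the image under $\Ind$ of a positive plane. Stable objects have square at least $-2$ and mass bounded below. So $\tau^G$ has the support property. After a small deformation in the direction $\theta$, followed by a generic one, all skyscraper sheaves of $S'$ are stable of the same phase. Hence $\tau^G\in\Stab^\dagger(S',\beta)$ \cite{Br,HMS}.

The transcendental lattice of $(S',\beta)$ is rationally the image of that of $\cC$, so it has rank two. The Hodge classes then contain $U$ \cite[Corollary 1.13.5]{Nik}. Replacing $S'$ by the fine moduli space of a primitive isotropic vector of $U$ removes the twist.
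\end{proof}

\begin{lem}\label{hochschild}
Let $G\neq1$ act on an abelian model, with all its nontrivial elements two-sided. Then $HH^1(\cC^G)=0$. In particular, $\cC^G$ is not an abelian model.
\end{lem}

\begin{proof}
By \cite{Pe}, $HH^1(\cC^G)=\big(\bigoplus_g\Ext^1(\mathrm{id},g)\big)^G$. The summand for $g=1$ is the Lie algebra of $\bA$, which has no invariants.

Let $g\neq1$. There is an equivalence $D^b(A\times A)\cong D^b(\bA)$ taking the diagonal to $\cO_0$ \cite{Or}. The image $\mathcal H$ of the kernel of $g$ is simple, has no negative self-extensions, and has $\dim\Ext^1(\mathcal H,\mathcal H)=4=\dim\bA$. By \cite{dJO}, such an object is a shift of a vector bundle on a translate of an abelian subvariety. By Riemann--Roch, $\chi(\cO_0,\mathcal H)$ is the supertrace of $g$ on $H^*(A)$, which is
\[(2-\operatorname{tr}g_1)(2-\operatorname{tr}g_2)>0.\]
So $\mathcal H$ is an even shift of a vector bundle on all of $\bA$, and $\Ext^1(\cO_0,\mathcal H)=0$.
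\end{proof}

In particular, $\cK=\cC^\iota$ is a $K3$ model for every inversion $\iota$.

\begin{lem}\label{step}
On an abelian model, let $g$ have prime order $p$ and be neither a translation nor an inversion. Suppose that $g$ commutes with an inversion $\iota$ and that $\langle g,\iota\rangle$ acts. Then $\cC^g$ is a model. If $p$ is odd, then $\rk\Lambda(\cK)^g\ge2\rk\Lambda(\cC)^g$.
\end{lem}

\begin{proof}
Let $\eta$ be the involution of $\cK$ dual to $\iota$, with eigenlattices $\Lambda_\pm$. Rationally $\Lambda_+$ is $\Ind\Lambda(\cC)$, so it has rank $8$. By Theorem \ref{leech}, its discriminant group is $\frac12\Lambda_+/\Lambda_+$.

Let $p$ be odd. Taking $g$-invariants is exact over $\ZZ_2$, so the invariant part of this discriminant group has length $\rk\Lambda_+^g$. It is also the invariant part of the discriminant group of $\Lambda_-$. Hence $\rk\Lambda_-^g\ge\rk\Lambda_+^g$, which is the stated inequality. In particular $\rk\Lambda(\cK)^g\ge8$, so $\cK^g$ is a model. If it were abelian, the dual group of $\langle g\rangle$ would act trivially on its even cohomology. Having odd order, that group would consist of translations. Its equivariant category $\cK$ would then have odd cohomology, which is false. So $\cK^g$ is a $K3$ model.

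Let $p=2$, so that $g$ is one-sided and has trace $0$ on $\Lambda_+$. Changing the action by the nonzero class of $H^2(\langle g,\iota\rangle,\CC^*)$ replaces $g$ by $g\eta$ on $\cK$. We may thus assume that $g$ has nonnegative trace on $\Lambda(\cK)$. Then $\rk\Lambda(\cK)^g\ge12$, and again $\cK^g$ is a $K3$ model.

In both cases $\cK^g=(\cC^g)^\iota$. By duality, $\cC^g$ is the equivariant category of an involution of this $K3$ model, and the stability conditions agree up to scaling the central charge. The involution is nontrivial because $\cC^g$ is indecomposable. Lemma \ref{isotropic} applies.
\end{proof}

\begin{thm}\label{category}
Let $G$ act on an abelian model $(\cC,\tau)$ and satisfy $(*)$. Suppose that there is $E\in\cC^G$ such that $\Res E$ is stable of class $v$ and $\tau$ is $v$-generic. Then $(\cC^G,\tau^G)$ is a model. It is abelian if and only if $\Hodd(\cC)^G\ne0$.
\end{thm}

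\begin{proof}
We use induction on $|G|$. If $N$ is normal and $\cC^N$ is an abelian model, the hypotheses pass to the action of $G/N$ on $\cC^N$.

\smallskip
\emph{Case 1: $N=G\cap\bA$ is nontrivial.} It acts trivially on cohomology, so $\cC^N$ is a model by Lemma \ref{isotropic}. The map $\Ind$ is injective on cohomology. Hence the model is abelian and $\Ind$ is an equivariant isomorphism over $\QQ$. We conclude by induction.

\smallskip
\emph{Case 2: $G\cap\bA=1$ and $G$ has a one-sided element.} One of the two projections to $SU(2)$ has a nontrivial kernel. This kernel embeds in the other $SU(2)$ with rational traces. So it has a unique involution or has order $3$. Thus $G$ has a normal subgroup $N=\langle g\rangle$ of order $p\in\{2,3\}$ with $g$ one-sided.

The class $v$ lies in $\Lambda(\cC)^g\subset\Pi$, so $v^2=2m>0$. It is primitive, by genericity. A splitting as in Lemma \ref{roots}(ii) would give a strictly semistable object of class $v$. So $p\nmid m$ by Lemma \ref{roots}(iii). Exactly $m^4$ inversions preserve the Albanese fibre $K(v)$ through $\Res E$, and $g$ permutes them by conjugation. Hence one of them, $\iota$, commutes with $g$.

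Each element of $\langle g,\iota\rangle$ has a fixed point on $K(v)$, by the holomorphic Lefschetz formula. For $\ZZ/6$ and $(\ZZ/2)^2$, a class in $H^3(-,\CC^*)$ that vanishes on all cyclic subgroups is zero. So $\langle g,\iota\rangle$ acts, and $\cC^N$ is a model by Lemma \ref{step}. It is abelian since $\Hodd(\cC)^N\ne0$.

Let $v'$ be the class of $E$ in $\cC^N$. If $v'$ lay in $\Ind\Pi$, its square would be $2m/p$, which is not an even integer. So $G/N$ fixes a nonzero vector of $(\Ind\Pi)^\perp$. By Proposition \ref{spin}, its two projections to $SU(2)$ are conjugate. Therefore $G/N$ acts on $\Hodd(\cC^N)$ either trivially or without invariants. This representation contains $\Hodd(\cC)^N\neq0$, so it has invariants if and only if $\Hodd(\cC)^G\neq0$. We conclude by induction.

\smallskip
\emph{Case 3: $G\neq1$ and all its nontrivial elements are two-sided.} Then $\Hodd(\cC)^G=0$. By Lemma \ref{hochschild}, any $\cC^H$ with $1\ne H\subset G$ that is a model is a $K3$ model. It remains to show that $\cC^G$ is a model.

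The group $G$ embeds in $SU(2)$. Its nontrivial elements of odd order act faithfully on lattices of rank at most $4$, so they have order $3$ or $5$. If $|G|$ is odd, then $G=\langle g\rangle$ has prime order. As $1-g$ is surjective on $\bA$, some inversion $\iota$ commutes with $g$. The group $\langle g,\iota\rangle$ acts because its Sylow subgroups do, and Lemma \ref{step} applies.

If $|G|$ is even, $G$ contains a central inversion $\iota$, and $\bar G=G/\langle\iota\rangle\subset SO(3)$ acts on $\cK=\cC^\iota$. This group has a normal subgroup $\bar N$ whose index is a power of $2$ and which is one of
\[1,\quad\ZZ/3,\quad\ZZ/5,\quad\mathfrak A_4,\quad\mathfrak A_5.\]
It suffices to show that $\cK^{\bar N}$ is a model, since the remaining steps are involutions of $K3$ models.

By Lemma \ref{step}, elements of order $3$ and $5$ have invariant rank at least $12$ and $8$ on $\Lambda(\cK)$. This settles the cyclic cases. It also shows that their traces satisfy $t_3\ge6$ and $t_5\ge4$.

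Suppose that $\mathfrak A_4\subset\bar N$, and let $t_2\in\{8,0,-8\}$ be the trace of an involution $s\in\mathfrak A_4$. Comparing the invariant ranks of $(\ZZ/2)^2\subset\mathfrak A_4$ gives
\[\tfrac14(24+3t_2)\ge\tfrac1{12}(24+3t_2+8t_3),\]
so $t_2\ge0$. Since $\cK^s$ is a model, $(x,x+sx)=(\Ind x)^2$ is even for all $x\in\Lambda(\cK)$. So the dual of the coinvariant lattice of $s$, with its form doubled, is even. This excludes $D_{12}^+(2)$, because $D_{12}^+$ is odd. Hence $t_2=8$.

It follows that $\mathfrak A_4$ has invariant rank at least $8$, and Lemma \ref{isotropic} settles this case. For $\mathfrak A_5$ the invariant rank is at least
\[\tfrac1{60}(24+15\cdot8+20\cdot6+24\cdot4)=6.\]
In the notation of Lemma \ref{step}, $\Lambda_+$ accounts for rank $4$. So $R=\Lambda_-^{\mathfrak A_5}$ is negative definite of rank at least $2$. It is unimodular at every prime $\ell\nmid30$. The lattice $N(\cK)^{\mathfrak A_5}$ contains the indefinite lattice $N(\cC)^G(2)\oplus R$. By $(*)$, this lattice is isotropic over $\QQ_2$, $\QQ_3$ and $\QQ_5$. At every other prime it rationally contains a unimodular ternary form, so it is isotropic there too. By the Hasse--Minkowski theorem it has a nonzero isotropic vector, and Lemma \ref{isotropic} applies.
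\end{proof}

\end{document}
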